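# Probability distributions of the master equation with uniform relative error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The system size expansion describes the solution of the master equation near its mean. Its truncations can be negative, and in the tails they can be wrong by exponentially large factors. We construct a positive approximation for open reaction networks with any number of species. It is a single integral of Poisson weights and Gaussian factors over Hamiltonian trajectories. We prove that with $N$ correction terms its relative error is $O(\Omega^{-N-1})$, where $\Omega$ is the system size, uniformly over any bounded range of concentrations. This range includes rare states, states with few or no molecules, and the caustics at which the eikonal approximation breaks down. The result holds for transient distributions and, for monostable networks, for the stationary distribution. Neither detailed nor complex balance is needed.

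## I. Introduction

The master equation of a reaction network can be solved only in special cases, such as the stationary state of a complex balanced network [1]. A general alternative is van Kampen's system size expansion [2], whose first term is the Gaussian linear noise approximation (LNA). Thomas and Grima [3] carried this expansion to all orders for the distribution of one species. They obtained a formal Hermite series, together with discrete and renormalized versions of it. They pointed out that the series need not be positive, that it oscillates at short times, and that the multivariate case remained to be treated. Rigorous bounds are known for the leading order, in total variation [4] and in Wasserstein distance [5]. Such bounds carry no information about exponentially rare states.

Rare states are described by large deviation theory [6–9], which gives the exponential order of their probability. Prefactors are usually computed by the eikonal (WKB) method [10]. The WKB prefactor diverges at caustics, where optimal paths focus, and it is singular at states where a species is absent. For stationary and quasi-stationary laws it has been justified for one-species birth-death processes [11], and for diffusions in regions where the quasipotential is smooth [12].

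The closest earlier construction is Maslov's tunnel canonical operator [13], which has been applied to jump processes in continuous space [14,15] and, formally, to random walks on a lattice [16]. It removes a caustic by a Gaussian convolution in a local chart. Laplace integrals serve the same purpose for heat kernels at the cut locus [17]. To our knowledge, these results do not cover reaction networks, whose rates vanish on the boundary of the state space, or their nonequilibrium stationary distributions.

Here we obtain one formula that covers typical states, rare states, caustics and the boundary, and we prove a uniform bound on its relative error to every order. Three ideas are borrowed: the Gaussian convolution from Maslov, the integration over trajectories from Herman and Kluk [18], and the Poisson weights from Gardiner and Chaturvedi [19]. The new step is to show that, once the Poisson factor is divided out, the optimal paths and the error estimates remain regular up to the boundary. Section II introduces the networks and Sec. III states the results. Sections IV and V prove them, and Sec. VI gives examples.

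## II. Master equation and optimal paths

Consider $d$ species and finitely many reactions. Reaction $r$ consumes the molecules $\nu_r\in\mathbb N_0^d$ and produces $\mu_r$, so that the net change is $S_r=\mu_r-\nu_r$. Put $h=1/\Omega$ and $x=n/\Omega$. With the step operator $E^{-S}g(n)=g(n-S)$, the master equation is

$$\partial_tP=\mathcal LP=\sum_r(E^{-S_r}-1)\gamma_r(n)P(n,t).\tag{1}$$

We take propensities $\gamma_r=\Omega f_r^h(x)$ with

$$f_r^h(x)=\kappa_r(x)\,(x)_{\nu_r},\qquad (x)_\nu=\prod_i\prod_{k=0}^{\nu_i-1}(x_i-kh),\tag{2}$$

and write $f_r=\kappa_rx^{\nu_r}$ for the macroscopic rates. Constant $\kappa_r$ gives mass-action kinetics. The choice $\kappa_r=k/(K_M+x_i)$ gives Michaelis–Menten degradation. We assume:

**(A1)** Each $\kappa_r$ is positive and real analytic on a neighborhood of the orthant $[0,\infty)^d$. The network contains the inflow $\varnothing\to X_i$ and the outflow $X_i\to\varnothing$ of every species.

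**(A2)** There is a vector $w$ with positive entries such that $f_r(x)\le C(1+w\cdot x)$ for every reaction with $w\cdot S_r>0$.

For mass-action kinetics, (A2) holds if no reaction of order two or more increases the mass $w\cdot n$. We write $D_L=\{x\ge0:w\cdot x\le L\}$. Throughout, $c$ and $C$ are positive constants independent of $\Omega$, and $\Omega$ is large.

A *path* is a curve $x_s$ in the orthant together with fluxes $j_r(s)\ge0$ such that $\dot x=\sum_rS_rj_r$. Its cost [8] is

$$\int\sum_r\ell\bigl(j_r\,|\,f_r(x_s)\bigr)\,ds,\qquad \ell(j|f)=j\log(j/f)-j+f.\tag{3}$$

Let $A_t(y,x)$ be the least cost of going from $y$ to $x$ in time $t$. With $H(x,p)=\sum_rf_r(x)(e^{p\cdot S_r}-1)$ we have

$$\sum_r\ell(j_r|f_r)\ge p\cdot\dot x-H(x,p),\tag{4}$$

with equality exactly when $j_r=f_re^{p\cdot S_r}$ for all $r$.

We use the Doi–Peliti variables [20] $z_i=e^{p_i}$ and $q_i=x_i/z_i$. In these variables Hamilton's equations read

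$$\dot q=\partial_z\mathcal H,\qquad \dot z=-\partial_q\mathcal H,\qquad \mathcal H=\sum_r\kappa_r(x)\,(z^{\mu_r}-z^{\nu_r})\,q^{\nu_r},\tag{5}$$

with $x_i=z_iq_i$. They remain smooth when a component of $z$ or $q$ passes through zero.

**Lemma 1.** *A path from $y$ that reaches $w\cdot x\ge L$ within time $T$ costs at least*

$$B=e^{-C_0T}(1+L)-(1+w\cdot y),\tag{6}$$

*and the process does so with probability at most $e^{-\Omega B}$. For $t>0$, $A_t(y,x)$ is continuous in $(t,y,x)$ and is attained. Every optimal path comes from a solution of Eq. (5), and*

$$c\,(t-s)\le z_i(s)\le C,\qquad c\,s\le q_i(s)\le C\qquad(0\le s\le t),\tag{7}$$

*uniformly for $(t,y,x)$ in compact sets with $t>0$.*

An optimal path can therefore meet the boundary only at its endpoints. The proof is in Appendix A.

## III. Expansion of the probability distribution

### A. The Hermite series fails in the tails

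Take $\varnothing\rightleftharpoons X$ with unit rate constants. The stationary distribution is Poisson, and $P(0)=e^{-\Omega}$. In the series of Ref. [3], the term of order $\Omega^{-j/2}$ is a polynomial in $\epsilon=(n-\Omega)/\sqrt\Omega$ with leading part $\epsilon^{3j}/(6^jj!)$. Truncation at $j=N$ thus gives, at $n=0$,

$$(2\pi\Omega)^{-1/2}e^{-\Omega/2}\,\frac{(-\Omega/6)^N}{N!}\,[1+O(h)].$$

The discrete version differs from this only by a Fourier tail of exponential order $e^{-\pi^2\Omega/2}$. At every fixed order the relative error is exponentially large, and for odd $N$ the sign is wrong.

### B. Time-dependent solution

Let the process start at $m=\Omega y$. For $\alpha\in\mathbb R^d$, solve Eq. (5) with $x(0)=y$ and $p(0)=\alpha$, and define

$$F_t=\sum_ix_i(0)[1-p_i(0)]+\int_0^t(z\cdot\dot q-\mathcal H)\,ds.\tag{8}$$

Our approximation is

$$Q_N(n)=\Bigl(\frac{\Omega}{2\pi}\Bigr)^{d/2}\!\int d\alpha\,\chi\,a_0\,\exp\Bigl(\sum_{j=1}^N\frac{\bar a_j}{\Omega^{j}}\Bigr)\prod_i\frac{(\Omega q_i)^{n_i}}{n_i!}\;e^{-\Omega F_t-\frac{\Omega\Lambda}{2}|n/\Omega-x_t|^2}.\tag{9}$$

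Here $q$ and $x_t$ are evaluated at the end of the trajectory $\alpha$, $\Lambda$ is a constant, and $\chi$ is a cutoff. The leading amplitude is

$$a_0=\bigl[\det\bigl(\partial_\alpha q+\Lambda\,\mathrm{diag}(q)\,\partial_\alpha x_t\bigr)\bigr]^{1/2}\exp\Bigl(\frac12\sum_ip_i(0)+\int_0^t\omega\,ds\Bigr),\tag{10}$$

where

$$\omega=H_1-\frac12\sum_i(H_{x_ip_i}+H_{x_i}),\qquad H_1=\partial_h\sum_rf_r^h(x)(e^{p\cdot S_r}-1)\Big|_{h=0}.\tag{11}$$

The function $\omega$ is smooth in $(z,q)$. For mass-action kinetics it equals $-\frac12\sum_i\mathcal H_{z_iq_i}$ (Appendix C). The corrections $\bar a_j$ follow from the triangular system of linear ordinary differential equations (27).

Fix $D=D_{L_0}$ and $0<t_0\le t_1$. Let $\mathcal M$ be the compact set of triples $(\alpha,y,t)$ with $y\in D$ and $t\in[t_0,t_1]$ whose trajectory is an optimal path ending in $D$.

**Theorem 1.** *Assume (A1) and (A2). For every sufficiently large $\Lambda$ there is a neighborhood $\mathcal N$ of $\mathcal M$ on which $q>0$ and $a_0>0$, and on which there are coefficients $\bar a_j$, independent of $n$ and $\Omega$, with the following property. Let $0\le\chi\le1$ be smooth, compactly supported in $\mathcal N$, and equal to one near $\mathcal M$. Then for every $N\ge0$ the transition probability satisfies*

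$$P_t(m,n)=Q_N(n)\,\bigl[1+O(\Omega^{-N-1})\bigr],\tag{12}$$

*uniformly in $m/\Omega\in D$, $n/\Omega\in D$ and $t\in[t_0,t_1]$.*

The approximation is positive for every $\Omega$ and $N$. Optimal paths need not be unique or nondegenerate, and any component of $m$ or $n$ may be zero. If $D$ is large compared with $y$, summing Eq. (12) over $D$ and using Eq. (6) gives the error $O(\Omega^{-N-1})$ in total variation as well.

### C. Stationary solution

For the stationary distribution $\pi$ we add one assumption.

**(A3)** The rate equation $\dot x=\sum_rS_rf_r(x)$ has a linearly stable fixed point $x_*$ that attracts the whole orthant. There are $\lambda,L_1>0$ such that $\sum_r\gamma_r(n)(e^{\lambda w\cdot S_r}-1)\le-c\,\Omega$ whenever $w\cdot n\ge L_1\Omega$.

The quasipotential $V(x)=\inf_tA_t(x_*,x)$ is smooth near $x_*$, although it need not be smooth elsewhere. Near $x_*$, let $c_0$ solve

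$$H_p\cdot\nabla c_0+\bigl[\tfrac12\operatorname{tr}(H_{pp}V'')+\operatorname{tr}H_{xp}-H_1\bigr]c_0=0,\qquad c_0(x_*)=\sqrt{\det V''(x_*)},\tag{13}$$

with all coefficients evaluated at $p=\nabla V$.

**Theorem 2.** *Assume (A1)–(A3) and fix $D$. For a sufficiently large fixed $t=T$, Theorem 1 holds for $\pi(n)$, uniformly in $n/\Omega\in D$, with the following changes. The trajectories start at points $x(0)=\alpha$ near $x_*$, with $p(0)=\nabla V(\alpha)$. The term $V(\alpha)$ is added to $F_T$, and $a_0$ is multiplied by $c_0(\alpha)$. The set $\mathcal M$ consists of the minimizers of $V(\alpha)+A_T(\alpha,x)$ for $x\in D$.*

### D. Regular points and caustics

Define

$$\rho(n)=\prod_i\frac{\Omega^{n_i}}{n_i!},\qquad \eta(x)=\sum_ix_i(\log x_i-1).$$

Let $I$ stand for $A_t(y,\cdot)$ or $V$, and let $P$ stand for the corresponding distribution. The proof also gives, uniformly on $D$,

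$$c\le\frac{P(n)}{\rho(n)\,e^{-\Omega[I(x)-\eta(x)]}}\le C\,\Omega^{d/2}.\tag{14}$$

Suppose the optimal path to $x$ is unique and $\det\partial_\alpha x_t\ne0$. Then Eq. (9) is a nondegenerate Laplace integral, and the ratio in Eq. (14) has an expansion in powers of $1/\Omega$. Its first term is

$$\Bigl(\frac{\prod_iq_i}{\det\partial_\alpha x_t}\Bigr)^{1/2}\exp\Bigl(\frac12\sum_ip_i(0)+\int_0^t\omega\,ds\Bigr),\tag{15}$$

multiplied by $c_0(\alpha)$ in the stationary case. This is the WKB approximation in a form that remains valid on the boundary.

The solution of the rate equation is such a regular point, because there $\partial_\alpha x_t$ is the LNA covariance times an invertible matrix. Expanding about it in $\epsilon$ gives a Gaussian times a series of polynomials, which is the form of the series in Ref. [3]. At a caustic, Eq. (15) diverges but Eq. (12) still holds. For example, a minimum of the phase that is quartic in one direction and quadratic in the others makes the ratio in Eq. (14) of order $\Omega^{1/4}$.

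## IV. Proof of the time-dependent expansion

### A. Dividing out the Poisson factor

Substituting $P=\rho W$ into Eq. (1) gives the exact equation

$$\partial_tW=\Omega\sum_r\bigl[b_r^h(x)W(n-S_r)-f_r^h(x)W(n)\bigr],\qquad b_r^h=\kappa_r(x-hS_r)\,(x)_{\mu_r}.\tag{16}$$

The coefficient $b_r^h$ vanishes when $n-S_r$ lies outside the orthant, so no boundary condition is needed. Stirling's formula gives, on compact sets,

$$c\,\Omega^{-d/2}e^{-\Omega\eta(x)}\le\rho(n)\le e^{-\Omega\eta(x)}.\tag{17}$$

Put $b_r=\kappa_rx^{\mu_r}$ and $u_i=-\log q_i$. The Hamiltonian of Eq. (16) is

$$G(x,u)=\sum_r\bigl[b_r(x)e^{u\cdot S_r}-f_r(x)\bigr]=\mathcal H(z,q).$$

For $q>0$, Eq. (5) is equivalent to $\dot x=G_u$, $\dot u=-G_x$.

We need comparison paths of the kind used in optimal control [21]. Let $(x_s,u_s)$ solve these equations on $[a,b]$, and let $x'$ be a point of the orthant near $x_b$. Solve $\dot x'_s=G_u(x'_s,u_s)$ backwards from $x'_b=x'$. Every positive term of $G_{u_i}$ contains the factor $x'_i$, while the outflow contributes a strictly negative term. Hence $x'_s$ has positive components for $s<b$. With the fluxes $b_r(x'_s)e^{u_s\cdot S_r}$ it is a path, and its cost is

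$$\eta(x'_b)-\eta(x'_a)+\int_a^b[u\cdot\dot x'-G(x',u)]\,ds.\tag{18}$$

The difference $\Delta_s=x'_s-x_s$ is $O(|\Delta_b|)$. Taylor expansion and $\dot u=-G_x$ give

$$\int_a^b[u\cdot\dot x'-G(x',u)]\,ds=\int_a^b[u\cdot\dot x-G(x,u)]\,ds+\bigl[u\cdot\Delta\bigr]_a^b+O(|\Delta_b|^2).\tag{19}$$

The reference trajectory $x_s$ is allowed to leave the orthant in this identity.

**Lemma 2.** *The function $A_t(y,\cdot)-\eta$ is Lipschitz on each $D_L$, uniformly for $(t,y)$ in compact sets with $t>0$.*

*Proof.* Take an optimal path to $x$. By Eq. (7), $u$ is bounded on $[t/2,t]$, so we can use a comparison path on this interval. On $[t/4,t/2]$ all concentrations and inflow fluxes are bounded below. Adjusting the inflows there shifts $x_{t/2}$ by $\Delta_{t/2}$ at a cost $O(|\Delta_{t/2}|)$. Equations (18) and (19) now give

$$A_t(y,x')-\eta(x')\le A_t(y,x)-\eta(x)+C|x'-x|$$

for all $x'$ within a fixed distance of $x$. Since $D_L$ is convex, the lemma follows. ∎

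### B. Errors grow at most polynomially

Let $I_0\ge0$ be continuous on the orthant and tend to infinity with $|x|$. Define

$$I_s(x)=\min_\xi\,[I_0(\xi)+A_s(\xi,x)],\qquad \psi_s=I_s-\eta.$$

We call $I_0$ *admissible* if $\psi_s$ is Lipschitz on each $D_L$, uniformly for $0\le s\le T$. By Lemma 2, $A_\tau(y,\cdot)$ is admissible for every $\tau>0$. Let $P^L$ refer to the process killed on leaving $D_L$.

**Lemma 3.** *For admissible $I_0$, $n/\Omega\in D_L$ and $0\le s\le s'\le T$,*

$$\sum_me^{-\Omega I_s(m/\Omega)}P^L_{s'-s}(m,n)\le\Omega^{C}e^{-\Omega I_{s'}(n/\Omega)}.\tag{20}$$

*Moreover, for every $\varepsilon>0$ and uniformly on compact sets with $t>0$,*

$$P_t(m,n)\le e^{-\Omega[A_t(m/\Omega,\,n/\Omega)-\varepsilon]}.\tag{21}$$

*Proof.* Let $R$ be a Lipschitz constant of all the $\psi_s$ on $D_{L+1}$. For $|v|\le R$ and times $\sigma\le\sigma_0$, the method of characteristics gives a smooth solution of

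$$\partial_\sigma\varphi+G(x,\nabla\varphi)=0,\qquad \varphi(x,v,0)=v\cdot x.$$

By Eq. (16), $\rho\,e^{-\Omega\varphi+C\sigma}$ is a supersolution of the killed master equation. With $y=m/\Omega$ it follows that

$$\rho(m)P^L_\sigma(m,n)\le C\rho(n)\,e^{-\Omega[\varphi(x,v,\sigma)-v\cdot y]}.$$

Choose $v$ to maximize the bracket over $|v|\le R$. The point $y'=\nabla_v\varphi$ is the start of the characteristic that ends at $x$, and the condition for a maximum gives $v\cdot(y'-y)=R|y'-y|$. This characteristic is a path in $D_{L+1}$, and its integral in Eq. (18) equals $\varphi-v\cdot y'$. Therefore

$$\psi_{s+\sigma}(x)\le\psi_s(y')+\varphi-v\cdot y'\le\psi_s(y)+\varphi-v\cdot y.$$

Each of the $O(\Omega^d)$ terms $\rho(m)e^{-\Omega\psi_s(y)}P^L_\sigma(m,n)$ is thus at most $C\rho(n)e^{-\Omega\psi_{s+\sigma}(x)}$. Repeating this step a bounded number of times and using Eq. (17) proves Eq. (20).

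For Eq. (21), take $I_0=A_\tau(y,\cdot)$ and keep only the term $m$ in Eq. (20). This bounds $P^L_t(m,n)$ by $\Omega^Ce^{\Omega A_\tau(y,y)-\Omega A_{t+\tau}(y,x)}$. The path with zero fluxes shows that $A_\tau(y,y)\le C\tau$. Now choose $\tau$ small, use the continuity of $A$, and remove the killing by Eq. (6). ∎

### C. A positive mixture passes through caustics

Both theorems are consequences of the next statement.

**Proposition 4.** *Let $I_0$ be admissible, and let $\mathcal M$ be the set of minimizers $\xi$ in $I_T(x)$ for $x\in D$. Suppose that $\mathcal M$ lies in an open set $U$ of positive concentrations on which $I_0$ is smooth. Suppose also that the initial distribution has three properties.*

*(i) For every $M$, locally uniformly in $\xi=m/\Omega\in U$,*

$$P(m,0)=(2\pi\Omega)^{-d/2}e^{-\Omega I_0(\xi)}\Bigl[\sum_{j=0}^Mh^jc_j(\xi)+O(h^{M+1})\Bigr],\tag{22}$$

*with smooth $c_j$ and $c_0>0$.*

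*(ii) For every $\varepsilon>0$, $P(m,0)\le e^{-\Omega[I_0(\xi)-\varepsilon]}$ on compact sets.*

*(iii) For every $B$, the probability outside some $D_L$ is at most $e^{-\Omega B}$.*

*Then $P(n,T)=Q_N(n)[1+O(h^{N+1})]$ uniformly on $D$, and Eq. (14) holds with $I=I_T$. The trajectories in Eq. (9) start at $x(0)=\xi$, $p(0)=\nabla I_0(\xi)$, and $\xi$ is the integration variable. The term $I_0(\xi)$ is added to $F_T$, and $a_0$ is multiplied by $c_0(\xi)$.*

*Proof.* Put $B=1+\max_DI_T$. By Eq. (6) and (iii), we can choose $L$ so that $I_s\ge B$ outside $D_L$ for all $s\le T$, and so that killing changes probabilities by $O(e^{-\Omega B})$.

*Step 1: the phase.* An optimal path from $\xi\in\mathcal M$ has $p(0)=\nabla I_0(\xi)$, as one sees by varying its inflows near $s=0$. By Eq. (7), $u$ is bounded along it. The trajectories $(x_s,u_s)$ therefore exist on $[0,T]$ for all $\xi$ in a neighborhood $\mathcal N$ of the compact set $\mathcal M$. With $\delta=x-x_s$, define

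$$\Phi(x,\xi,s)=\mathcal S_s+u_s\cdot\delta+\frac\Lambda2|\delta|^2,\qquad \mathcal S_s=\psi_0(\xi)+\int_0^s(u\cdot\dot x-G)\,ds'.\tag{23}$$

The quantity $\mathcal S_s-u_s\cdot x_s$ has the same initial value and time derivative as $F_s$. Hence the integrand of Eq. (9) is $\rho(n)e^{-\Omega\Phi}$ times its amplitude.

There is a $\Lambda_0$ such that, for all $x\in D_{L+1}$, $\xi\in\mathcal N$ and $s\le T$,

$$\Phi\ge\psi_s(x)+\tfrac12(\Lambda-\Lambda_0)|\delta|^2.\tag{24}$$

For small $|\delta|$, this follows from Eqs. (18) and (19) on $[0,s]$ and the smoothness of $\psi_0$ near $\xi$. For the remaining $\delta$ it follows by increasing $\Lambda_0$. Fix $\Lambda>\Lambda_0$.

*Step 2: nondegeneracy.* Put $X=\partial_\xi x_s$, $Y=\partial_\xi u_s$ and $Z=\Lambda X-Y$. Since $\partial_\xi\mathcal S_s=X^Tu_s$, we have $\partial_\xi\Phi=-Z^T\delta$.

Let $\xi\in\mathcal M$. Then $\mathcal S_s=\psi_s(x_s)$. By Eq. (24) with $\Lambda=\Lambda_0$, the phase at the fixed point $x=x_s(\xi)$ has a minimum at $\xi$. Its Hessian $(\Lambda_0X-Y)^TX$ is therefore positive semidefinite. If $Zv=0$, then

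$$0\le\bigl((\Lambda_0X-Y)v\bigr)\cdot Xv=-(\Lambda-\Lambda_0)|Xv|^2.$$

This gives $Xv=Yv=0$, and so $v=0$ because the linearized flow is invertible. At $s=0$, $Z$ is positive definite. After shrinking $\mathcal N$, we therefore have $\det Z>0$ on $\mathcal N\times[0,T]$. This holds even where $X$ is singular.

*Step 3: the equations for the coefficients.* For an amplitude $a(\xi,s)$ compactly supported in $\mathcal N$, write

$$\langle a\rangle=(\Omega/2\pi)^{d/2}\rho(n)\int e^{-\Omega\Phi}a\,d\xi.$$

Equation (16) gives $(\partial_s-\mathcal L)\langle a\rangle=\langle\dot a-\Omega\Gamma a\rangle$, where

$$\Gamma=\partial_s\Phi+\sum_r\Bigl[b_r^h(x)\,e^{S_r\cdot(u_s+\Lambda\delta)-h\Lambda|S_r|^2/2}-f_r^h(x)\Bigr].\tag{25}$$

At $h=0$,

$$\Gamma=G(x_s+\delta,u_s+\Lambda\delta)-G-(G_x+\Lambda G_u)\cdot\delta=O(|\delta|^2).$$

Expand $\Gamma$ in $\delta$ and $h$ with remainder $O((|\delta|^2+h)^{M+2})$. By Eq. (24), this remainder times $e^{-\Omega\Phi}$ is $O(h^{M+2})e^{-\Omega\psi_s}$.

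In the polynomial part, use the identity

$$\delta\,e^{-\Omega\Phi}=hZ^{-T}\partial_\xi e^{-\Omega\Phi}$$

and integrate by parts until no factor $\delta$ is left. Each integration supplies one power of $h$ and lowers the degree in $\delta$ by one or two. The result is

$$(\partial_s-\mathcal L)\langle a\rangle=\Bigl\langle\dot a-\sum_{k=0}^Mh^k\mathcal D_ka\Bigr\rangle+O(h^{M+1-d/2})\,e^{-\Omega I_s(x)}.\tag{26}$$

The $\mathcal D_k$ are differential operators in $\xi$, and $\mathcal D_0$ is multiplication by a function. We solve

$$(\partial_s-\mathcal D_0)\,a_j=\sum_{k=1}^j\mathcal D_ka_{j-k}.\tag{27}$$

To fix the initial values, apply Laplace's method at $s=0$, where $\Phi$ has its only minimum at $\xi=x$, with Hessian $Z$. In the resulting expansion of $\langle\sum_jh^ja_j\rangle$, the coefficient corresponding to $c_j$ in Eq. (22) is $a_j(\det Z\prod_ix_i)^{-1/2}$ plus terms involving $a_0,\dots,a_{j-1}$. Matching with Eq. (22) thus determines $a_j(\xi,0)$ recursively. Appendix C shows that $a_0$ is then $c_0$ times Eq. (10). We define the $\bar a_j$ by the identity of formal series $\sum_jh^ja_j=a_0\exp\sum_{j\ge1}h^j\bar a_j$.

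*Step 4: the error.* Let $\tilde a_j$ solve Eq. (27) with the initial values $\chi a_j(\cdot,0)$. The equations are local in $\xi$, so $\tilde a_j$ is supported in $\operatorname{supp}\chi$ and equals $a_j$ near $\mathcal M$. Apply Duhamel's formula for the killed process to the difference $P^L-\langle\sum_{j\le M}h^j\tilde a_j\rangle$. There are four contributions at time $T$ and $x\in D$.

1. The residual in Eq. (26) contributes $O(h^{M+1-C})e^{-\Omega I_T}$, by Eq. (20). The exponent $C$ does not depend on $M$.
2. The initial error on a small neighborhood of $\mathcal M$ is $O(h^{M+1})e^{-\Omega I_0}$. Its contribution obeys the same bound.
3. Outside that neighborhood, compactness gives $I_0(\xi)+A_T(\xi,x)\ge I_T(x)+c$. By (ii), Eq. (24) and Eq. (21), the initial error there contributes $O(e^{-\Omega(I_T+c/2)})$.
4. The killed equation omits the gain terms from outside $D_L$. By Eq. (24) and the choice of $L$, these contribute $O(\Omega^Ce^{-\Omega B})$.

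Next we replace $\tilde a_j$ by $\chi a_j$. The two differ only away from $\mathcal M$. If $\Phi(x,\xi,T)=\psi_T(x)$ with $x\in D$, then Eq. (24) forces $x_T=x$, and Eq. (18) shows that $\xi\in\mathcal M$. By compactness, $\Phi\ge\psi_T+c$ away from $\mathcal M$, so the replacement has an exponentially small effect. Hence

$$P(n,T)=\Bigl\langle\chi\sum_{j\le M}h^ja_j\Bigr\rangle+O(h^{M+1-C})\,e^{-\Omega I_T(x)}.\tag{28}$$

*Step 5: the relative error.* Each $x\in D$ equals $x_T(\xi_*)$ for some $\xi_*\in\mathcal M$. Near this point, $\Phi\le\psi_T(x)+C|\xi-\xi_*|^2$. Together with Eq. (24), this gives

$$c\,\rho\,e^{-\Omega\psi_T}\le\langle\chi a_0\rangle\le C\,\Omega^{d/2}\rho\,e^{-\Omega\psi_T}.$$

By Eq. (17), the error in Eq. (28) is $O(h^{N+1})\langle\chi a_0\rangle$ once $M$ is large. Finally, $\sum_{j\le M}h^ja_j$ agrees with the amplitude in Eq. (9) up to a factor $1+O(h^{N+1})$. Because the integrand is positive, the integrals agree up to the same factor. ∎

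All estimates above use only bounds on compact sets. They are therefore uniform when the data, including $T$, depend continuously on a parameter in a compact set and (i)–(iii) hold uniformly. In that case $\mathcal M$, $\mathcal N$ and $\chi$ are taken in the product of $\xi$-space and parameter space.

### D. Deterministic initial conditions

It remains to show that a point mass takes the form (22) after a short time. Let $\Theta\subset\mathbb R^d$ be a bounded open box, let $L=L_0+1$, and let $K(y,\theta,t)$ solve

$$\partial_tK=H(y,\nabla_yK),\qquad K(y,\theta,0)=\theta\cdot y,$$

for complex $\theta$.

**Lemma 5.** *There are $\tau_0>0$ and analytic functions $g_j$ such that, for every $M$,*

$$\sum_ne^{(\theta+ik)\cdot n}P^L_t(m,n)=e^{\Omega K(y,\theta+ik,t)}\sum_{j=0}^Mh^jg_j(y,\theta+ik,t)+O(h^{M+1})\,e^{\Omega K(y,\theta,t)},\tag{29}$$

*uniformly in $y=m/\Omega\in D$, $\theta\in\Theta$, $k\in[-\pi,\pi]^d$ and $0\le t\le\tau_0$. In this range,*

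$$\operatorname{Re}K(y,\theta+ik,t)\le K(y,\theta,t)-c\,t|k|^2.\tag{30}$$

*The probability of killing before $\tau_0$ is at most $e^{-\Omega B'}$, where $B'$ can be made arbitrarily large by decreasing $\tau_0$.*

The proof is in Appendix B. Fourier inversion of Eq. (29) at $\theta=0$ gives the distribution with absolute error $O(h^{M+1})$, uniformly down to $t=0$. This describes the initial layer noticed in Ref. [3].

*Proof of Theorem 1.* By Eq. (7), we can choose $\Theta$ to contain the closure of the set of momenta $p_s$, $s\le t_0/2$, of all the optimal paths in the theorem. Fix a small $\tau\le\min(\tau_0,t_0/2)$.

The inflows make $H_{pp}$ positive definite, and hence so is $K_{\theta\theta}=\tau H_{pp}+O(\tau^2)$. The map $\theta\mapsto\xi=\nabla_\theta K(y,\theta,\tau)$ is therefore a diffeomorphism of $\Theta$ onto an open set $U$. The point $\xi$ is the end of the characteristic from $y$ with final momentum $\theta$. Along this characteristic $\dot x_i\ge c-Cx_i$, so $\xi$ has positive components. Every optimal path is such a characteristic on $[0,\tau]$, and thus lies in $U$ at time $\tau$.

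Insert $p=\nabla_yK(x_s,\theta,\tau-s)$ into Eq. (4). This shows that any path from $y$ to $\xi$ within $D_L$ costs at least $\theta\cdot\xi-K$, with equality for the characteristic. For small $\tau$, paths that leave $D_L$ cost more, by Eq. (4) with $p$ a large multiple of $w$. Hence $A_\tau(y,\xi)=\theta\cdot\xi-K$, which is smooth on $U$.

For $n/\Omega=\xi\in U$, invert Eq. (29) with the corresponding $\theta$. By Eq. (30), only a neighborhood of the nondegenerate saddle point $k=0$ contributes. The saddle point expansion [22] gives Eq. (22) for $P_\tau(m,\cdot)$, with

$$I_0=A_\tau(y,\cdot),\qquad c_0=g_0\,(\det K_{\theta\theta})^{-1/2}.$$

The factor $\Omega^{d/2}$ lost in the remainder is harmless because $M$ is arbitrary. Properties (ii) and (iii) follow from Eqs. (21) and (6).

Proposition 4 now applies with $T=t-\tau$ and parameters $(y,t)$. Since $K_{y\theta}=\mathbb 1+O(\tau)$, we may change the integration variable from $\xi$ to $\alpha=\nabla_yK$. The functions $F_t$ of Eq. (8) and of the proposition agree at time $\tau$ and have the same time derivative. The amplitude becomes Eq. (10), as shown in Appendix C. ∎

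## V. Proof of the stationary expansion

We verify the hypotheses of Proposition 4 for $I_0=V$ and $P(\cdot,0)=\pi$. Parts A and B adapt standard arguments [6,12].

### A. The quasipotential

By (A3), $H(x,\lambda w)\le0$ for $w\cdot x\ge L_1$. Raising the mass above $L_1$ therefore costs at least $\lambda$ per unit. Thus $V$ tends to infinity with $|x|$, and paths of bounded cost that start in a compact set stay in a compact set.

Staying at $x_*$ costs nothing, so $V(x)=\min_\xi[V(\xi)+A_s(\xi,x)]$ for all $s>0$. Taking $s=1$ and using Lemma 2 shows that $V-\eta$ is locally Lipschitz. Hence $V$ is admissible, with $I_s=V$.

The inflows make $x_*$ positive. Let $J$ be the Jacobian of the rate equation there, and let $\Sigma$ be the LNA covariance, which solves $J\Sigma+\Sigma J^T+H_{pp}=0$. The point $(x_*,0)$ is a hyperbolic fixed point of the Hamiltonian flow. Its unstable manifold is locally the graph of the gradient of a smooth function that vanishes at $x_*$ and has Hessian $\Sigma^{-1}$. By Eq. (4), this function equals $V$ near $x_*$, and $V>0$ away from $x_*$.

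A sufficiently long path of bounded cost must visit any given neighborhood of $x_*$. Indeed, all solutions of the rate equation from a compact set enter that neighborhood within a common time. By lower semicontinuity of the cost, avoiding it for that time costs a fixed positive amount. Two consequences follow for large $T$, uniformly for $x$ in a compact set.

(a) All minimizers of $V(\xi)+A_T(\xi,x)$ lie in any prescribed neighborhood of $x_*$. The reason is that $V$ is nondecreasing along the corresponding optimal paths.

(b) For any prescribed $L$ and $\varepsilon$, $A_T(y,x)\ge V(x)-\varepsilon$ for all $y\in D_L$.

The Foster–Lyapunov criterion [23], applied to $e^{\lambda w\cdot n}$, gives a unique $\pi$ with $\sum_n\pi(n)e^{\lambda w\cdot n}\le Ce^{\lambda L_1\Omega}$. This proves (iii). Property (ii) then follows from $\pi=\pi P_T$, Eq. (21) and (b).

### B. A local approximate solution

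Let $\zeta$ be a fixed cutoff that equals one near $x_*$ and has small support. Put

$$Q=\zeta\,(2\pi\Omega)^{-d/2}e^{-\Omega V}\sum_{j\le M}h^jc_j.$$

We require $\mathcal LQ=[\sum_{j\le M}h^j\lambda_j+O(h^{M+1})]Q$ where $\zeta=1$, with constants $\lambda_j$ to be chosen. For $\lambda_0=0$ the first condition is Eq. (13). The later conditions are the same equation with source terms.

The bracket in Eq. (13) vanishes at $x_*$, by the equation for $\Sigma$. The vector field $H_p(x,\nabla V)$ has the linearization $-\Sigma J^T\Sigma^{-1}$, so its backward flow converges exponentially to $x_*$, together with all derivatives. Choose each $\lambda_j$ so that the corresponding source vanishes at $x_*$. Integration along the backward flow then gives smooth $c_j$, with $c_0>0$.

The free constants $c_j(x_*)$ are fixed by $\sum_nQ=1+O(h^{M+1})$, using Poisson summation and Laplace's method. Divide $Q$ by this sum. Since $\sum_n\mathcal LQ=0$, we must have $\sum_jh^j\lambda_j=O(h^{M+1})$. Therefore

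$$|\mathcal LQ|\le\vartheta Q+e,\qquad \vartheta=O(h^{M+1}),\qquad \|e\|_1\le e^{-c\Omega},$$

where $e\ge0$ comes from the cutoff. Differentiating $e^{\pm\vartheta s}QP_s$ with respect to $s$ shows that, for $\vartheta s\le1$,

$$QP_s=[1+O(\vartheta s)]\,Q+e_s,\qquad \|e_s\|_1\le Cs\,e^{-c\Omega}.\tag{31}$$

### C. Comparison with the stationary distribution

Choose $D'=D_{L'}$ to contain the support of $\zeta$ and so large that $\pi$ has probability at most $e^{-\Omega}$ outside it. Let $\Xi$ be the flow of the rate equation over a time $T_1$. Take $T_1$ so large that $\Xi$ maps $D'$ close to $x_*$ and at least halves the distance to $x_*$.

Adjusting the inflows during the last unit of time gives $A_{T_1}(y,x)\le C|x-\Xi(y)|^2$ for $x$ near $\Xi(y)$. By Eq. (14) for the time-dependent problem and Eq. (17),

$$P_{T_1}(m,n)\ge c\,\Omega^{-d/2}\qquad\text{if }|x-\Xi(y)|\le2\Omega^{-1/2}.$$

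One step of duration $T_1$ thus lands within $\Omega^{-1/2}$ of $\Xi(y)$ with probability at least $c$. After $O(\log\Omega)$ such steps the process is within $3\Omega^{-1/2}$ of $x_*$. One more step can reach a fixed lattice point $n_*$ nearest to $\Omega x_*$. Hence there is a time $T'=O(\log\Omega)$ such that

$$P_{T'}(m,n_*)\ge\beta=\Omega^{-C_1}\qquad\text{for all }m/\Omega\in D'.$$

Put $\Delta_k=\pi-QP_{kT'}$ for $k\le k_1=\lceil\Omega/\beta\rceil$, and take $M>C_1+2$. The signed measure $\Delta_k$ has total mass zero. By Eq. (31), its positive and negative parts each have mass at most $e^{-c\Omega}$ outside $D'$. In each step, a fraction $\beta$ of the mass inside $D'$ is sent to $n_*$, where the two parts cancel. Thus

$$\|\Delta_{k+1}\|_1\le(1-\beta)\|\Delta_k\|_1+2\beta e^{-c\Omega},$$

and so $\|\Delta_{k_1}\|_1\le Ce^{-c\Omega}$. Combining this with Eq. (31) gives

$$\pi(n)=Q(n)\,[1+O(h^{M-C_1-1})]+O(e^{-c'\Omega}),$$

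with $C_1$ and $c'>0$ independent of $M$.

Let $U$ be a neighborhood of $x_*$ on which $\zeta=1$ and $V<c'/2$. Since $M$ is arbitrary, (i) holds on $U$. By (a), $\mathcal M\subset U$ for large $T$. Proposition 4 and $\pi=\pi P_T$ now prove Theorem 2. ∎

## VI. Application

**Linear birth-death process.** Take production rate $k_0$, decay rate $k_1$ and no molecules initially. Then $\mathcal H=(z-1)(k_0-k_1q)$, and $q_t$ does not depend on $\alpha$. One finds $F_t=q_t$ and $a_0=\sqrt\Lambda\,\partial_\alpha x_t$. The integral over $\alpha$ is a normalized Gaussian integral in $x_t$. Up to an exponentially small relative effect of the cutoff, $Q_0$ is therefore the exact Poisson distribution, including at $n=0$.

**Michaelis–Menten degradation.** Take production rate $k_0$ and degradation rate $f(x)=k_1x/(K_M+x)$, with $\varrho=k_0/k_1<1$. This is the metabolic reaction of Ref. [3]. Assumption (A3) holds for $0<\lambda<-\log\varrho$.

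On the unstable manifold, $q=\varrho(K_M+x)$ and $\dot x=f(x)-k_0$. Equation (11) gives $\omega=f'/2$, so $\exp\int\omega\,ds$ cancels the Jacobian in Eq. (15). The remaining constant is fixed at $x_*$, where $\Sigma=\varrho K_M/(1-\varrho)^2$. The result is

$$\pi(n)=\frac{\Omega^n}{n!}\,(1-\varrho)^{K_M\Omega+1}\sqrt{1+\frac{x}{K_M}}\;\exp\Bigl(\Omega\int_0^x\log[\varrho(K_M+x')]\,dx'\Bigr)\,[1+O(h)].$$

This agrees with Stirling's formula for the exact negative binomial distribution, and it is exact at $n=0$.

**Molecular titration.** Consider $\varnothing\rightleftharpoons X_i$ with rates $k_i$ and $d_i$ for $i=1,2$, together with $X_1+X_2\to\varnothing$ with rate $k$. This network is not complex balanced. Its rate equation has bounded solutions, negative divergence and a unique fixed point, which is linearly stable. By the Poincaré–Bendixson theorem this point is globally attracting. The remaining assumptions hold with $w=(1,1)$. Both theorems therefore apply for all positive rate constants, with

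$$\mathcal H=\sum_i(z_i-1)(k_i-d_iq_i)+k(1-z_1z_2)q_1q_2,\qquad \omega=\tfrac12[d_1+d_2+k(x_1+x_2)].$$

They give to arbitrary relative order, for example, the probability of each state in which one species is completely depleted.

## VII. Discussion

We have derived an expansion of the solution of the master equation that is positive, applies to any number of species, and has a proved relative error. The series of Ref. [3] has formal error $\Omega^{-(N+1)/2}$ and describes concentrations within about $\Omega^{-1/2}$ of the mean. Equation (9) has relative error $\Omega^{-N-1}$ on any bounded range of concentrations. Its coefficients solve ordinary differential equations that involve neither $n$ nor $\Omega$. For $\Lambda=0$ the formula would be a positive Poisson representation [19], which cannot have a variance smaller than its mean. The Gaussian factor removes this restriction and also regularizes the caustics.

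The results have the following limits. Every species needs an inflow and an outflow, and the number of reactions must be finite. Bursts of bounded size are thus covered, but the geometric bursts of Ref. [3] are not. The relative bound requires $t\ge t_0>0$, and for earlier times Lemma 5 gives only an absolute bound. The stationary result requires a single attracting fixed point. Choosing the cutoff requires locating the optimal trajectories. Finally, the expansion is asymptotic in $\Omega$: we claim neither explicit error constants nor convergence as $N\to\infty$ at fixed volume.

## Appendix A: Proof of Lemma 1

*Mass bound.* By (A2), the reactions with $w\cdot S_r>0$ contribute at most $C_0\lambda(1+w\cdot x)$ to $H(x,\lambda w)$ for $0\le\lambda\le1$. The other reactions contribute nonpositive terms. Hence $\Upsilon=e^{-C_0s}(1+w\cdot x)$ satisfies $\partial_s\Upsilon+H(x,\nabla\Upsilon)\le0$. By Eq. (4), the cost of a path is at least the increase of $\Upsilon$ along it. Since $\gamma_r\le\Omega f_r$, the function $e^{\Omega\Upsilon}$ is a supermartingale along the process. This proves Eq. (6) and excludes explosion.

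*Existence.* Moving along a straight line, using only inflows and outflows, gives on compact sets

$$A_t(y,x)\le Ct+C|x-y|(1+|\log t|).\tag{A1}$$

Minimizing sequences stay bounded by Eq. (6). Their fluxes are weakly compact in $L^1$ because $\ell$ is superlinear. The cost is lower semicontinuous because $\ell(j|f)=\sup_\theta[\theta j-f(e^\theta-1)]$. An optimal path therefore exists.

*The fluxes are bounded.* Replace $ds$ by $(1+\varepsilon\phi)\,ds$ and $j$ by $j/(1+\varepsilon\phi)$, where $\phi$ is bounded and has integral zero. The derivative of the cost at $\varepsilon=0$ is $\int\phi\sum_r(f_r-j_r)\,ds$. Thus $\sum_r(j_r-f_r)$ is constant almost everywhere. The inequality $\ell(j|f)\ge j-(e-1)f$ bounds this constant in terms of the cost, so $j_r\le C$.

*The inflows are bounded below.* Fix a species $i$, and denote its inflow and outflow fluxes by $j_+$ and $j_-$. Take $s_1<t$ and a measurable set $E\subset(0,s_1)$. Add $\varepsilon$ to $j_+$ on $E$, and add $\varepsilon\theta$ to $j_-$ on $(s_1,t)$, where $\theta=|E|/(t-s_1)$. The endpoints are unchanged. The concentration $x_i$ increases by at most $\varepsilon|E|$, and on $(s_1,t)$ it increases by exactly $\varepsilon\theta(t-s)$.

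The cost changes in three ways.

1. The change of the rates raises it by at most $C\varepsilon|E|$. Here we use that the fluxes are bounded, that $f_r$ and $\log\kappa_r$ are Lipschitz, and that $x^{\nu_r}$ does not decrease.
2. By subadditivity of $\ell$ in $(j,f)$, the added outflow raises it by at most
$$\int_{s_1}^t\ell\bigl(\varepsilon\theta\,|\,\varepsilon\theta\kappa_-(t-s)\bigr)\,ds\le\varepsilon|E|\,[C-\log(t-s_1)].$$
3. By convexity, the added inflow raises it by at most $\varepsilon\int_E[\log(j_++\varepsilon)+C]\,ds$.

By optimality the sum is nonnegative. Letting $\varepsilon\to0$, with $E$ and $s_1$ arbitrary, gives $j_+(s)\ge c(t-s)$ almost everywhere.

*Hamilton's equations.* Define $p_i=\log(j_{+,i}/\kappa_{+,i})$. Changing $j_r$ by $\varepsilon$ and each inflow $j_{+,i}$ by $-\varepsilon S_{ri}$ leaves $\dot x$ unchanged. Optimality under these changes gives $j_r=f_re^{p\cdot S_r}$ almost everywhere.

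On each interval $[0,s_1]$ with $s_1<t$, $p$ is bounded. Every reaction that consumes $X_i$ has the factor $x_i$ in its rate, so $\dot x_i\ge c-Cx_i$ there. Hence $x_i>0$ on $(0,t)$. The inflows can now be varied in both directions, which gives $\dot p=-H_x$ and thus Eq. (5).

Since $z_i=j_{+,i}/\kappa_{+,i}$ and $q_i=j_{-,i}/\kappa_{-,i}$, both are bounded, and $z_i\ge c(t-s)$. Apart from nonnegative terms, one of which is $\kappa_{+,i}$, every term of $\partial_{z_i}\mathcal H$ contains the factor $q_i$. Thus $\dot q_i\ge c-Cq_i$, which completes Eq. (7).

*Continuity.* Because the fluxes are bounded, rescaling time shows that $A$ is locally Lipschitz in $t$. By Eq. (A1), moving either endpoint by $\varepsilon$ during an additional time $\varepsilon$ costs $O(\varepsilon|\log\varepsilon|)$. These two facts give joint continuity. ∎

## Appendix B: Proof of Lemma 5

Since $H$ is analytic, the method of characteristics gives an analytic solution $K$ for short times, for $y$ near $D_L$ and $\theta+ik$ in the stated range. Write

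$$K=\theta\cdot y+tH(y,\theta)+t^2K_2.$$

The function $K_2$ is real for real arguments, so $\operatorname{Re}K_2(\theta+ik)-K_2(\theta)=O(|k|^2)$. On the other hand,

$$H(y,\theta)-\operatorname{Re}H(y,\theta+ik)=\sum_rf_re^{\theta\cdot S_r}(1-\cos k\cdot S_r)\ge c|k|^2,$$

because of the inflows. This proves Eq. (30) for small $\tau_0$.

Substitute $v=e^{\Omega K}\sum_{j\le M}h^jg_j$ into the backward equation

$$\partial_tv=\Omega\sum_rf_r^h(y)\,[v(y+hS_r)-v(y)].$$

Equating powers of $h$ gives

$$\partial_tg_j-H_p\cdot\nabla_yg_j-\bigl[H_1+\tfrac12\operatorname{tr}(H_{pp}K_{yy})\bigr]g_j=\text{terms in }g_0,\dots,g_{j-1}.\tag{B1}$$

We solve these equations along the characteristics with $g_j(t=0)=\delta_{j0}$. By Eq. (30), the residual of $v$ is $O(h^{M+1})e^{\Omega K(y,\theta,t)}$ at lattice points of $D_L$.

Apply Dynkin's formula to $v$ up to the exit from $D_L$. For real $\theta$, the function $e^{\Omega K(n_s/\Omega,\theta,t-s)-Cs}$ is a supermartingale along the stopped process. The integrated residual is therefore $O(h^{M+1})e^{\Omega K(y,\theta,t)}$.

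Leaving $D_L$ from $D$ requires at least $c\Omega$ jumps, which occur at a total rate at most $C\Omega$. The exit probability is thus at most $(C\tau_0)^{c\Omega}$. Since $K$ is bounded, the exit term in Dynkin's formula is negligible for small $\tau_0$. ∎

## Appendix C: The leading amplitude

Let $G_1=\partial_h\sum_r(b_r^he^{u\cdot S_r}-f_r^h)|_{h=0}$. We use

$$(x)_\nu=x^\nu-\frac h2\sum_i\nu_i(\nu_i-1)x^{\nu-e_i}+O(h^2),$$

where $e_i$ is the $i$th unit vector. Direct differentiation then shows that Eq. (11) and the expression $G_1+\frac12\sum_i(G_{x_iu_i}-G_{x_i})$ are both equal to

$$\omega=-\frac12\sum_{r,i}\Bigl\{\kappa_r\nu_{ri}\bigl(\mu_{ri}z^{\mu_r-e_i}-\nu_{ri}z^{\nu_r-e_i}\bigr)q^{\nu_r-e_i}+(\partial_i\kappa_r)\bigl[(S_{ri}+1)z^{\mu_r}-z^{\nu_r}\bigr]q^{\nu_r}\Bigr\}.$$

For constant $\kappa_r$ this is $-\frac12\sum_i\mathcal H_{z_iq_i}$.

The quadratic part of $\Gamma$ at $h=0$ is $\frac12\delta^T\mathsf M\delta$, with

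$$\mathsf M=G_{xx}+\Lambda(G_{xu}+G_{ux})+\Lambda^2G_{uu}.$$

One integration by parts, together with the $O(h)$ term of Eq. (25), gives

$$\mathcal D_0=\tfrac12\operatorname{tr}(\mathsf MXZ^{-1})+G_1-\tfrac\Lambda2\operatorname{tr}G_{uu}.$$

The linearized flow satisfies $\dot Z=\mathsf MX-(\Lambda G_{uu}+G_{xu})Z$, and $\dot q_i/q_i=G_{x_i}$. Hence

$$\mathcal D_0=\frac12\frac{d}{ds}\log\det[\mathrm{diag}(q)Z]+\omega.$$

Here $\mathrm{diag}(q)Z=\partial_\xi q+\Lambda\,\mathrm{diag}(q)\,\partial_\xi x_s$. The initial value of the amplitude is

$$a_0(\xi,0)=c_0\Bigl(\det Z\prod_ix_i\Bigr)^{1/2}=c_0\Bigl(\det[\mathrm{diag}(q)Z]\prod_iz_i\Bigr)^{1/2}.$$

This gives the amplitude stated in Proposition 4.

For deterministic initial conditions we also need $c_0$. Along a characteristic with fixed final momentum $\theta$, Liouville's formula gives

$$\frac{d}{ds}\log\det\partial_yx_s=\operatorname{tr}(H_{px}+H_{pp}K_{yy}),$$

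and $\partial_yx_\tau=K_{\theta y}$. Equation (B1) therefore yields

$$g_0=(\det K_{\theta y})^{1/2}\exp\int_0^\tau\bigl(H_1-\tfrac12\operatorname{tr}H_{xp}\bigr)\,ds.$$

Since $\partial_\alpha\xi=K_{\theta\theta}K_{y\theta}^{-1}$, we obtain

$$c_0=(\det\partial_\alpha\xi)^{-1/2}\exp\int_0^\tau\bigl(H_1-\tfrac12\operatorname{tr}H_{xp}\bigr)\,ds.$$

Multiply the amplitude of Proposition 4 by the Jacobian $\det\partial_\alpha\xi$, and use $p_i(\tau)=\alpha_i-\int_0^\tau H_{x_i}\,ds$. The result is Eq. (10).
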